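\documentclass[12pt]{amsart}
\usepackage{amssymb,mathpazo,fullpage,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}

\title{K\"ahler manifolds with the homotopy type of the $G_2$ twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and Thung showed that the twistor space $Z$ of $G_2/SO(4)$ is the only K\"ahler manifold in its homeomorphism type. We prove that a compact K\"ahler manifold which is merely homotopy equivalent to $Z$ is biholomorphic to it, unless its canonical bundle is the fifth power of an ample line bundle. In particular, $Z$ is the only Fano manifold in its homotopy type. The Pontryagin classes are no longer fixed in this setting, and we replace them by estimates for twisted vector fields and for the anticanonical system.
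\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about the flag manifold $Z=G_2/U(2)_+$, the twistor space of the Wolf space $G_2/SO(4)$. It is a Fano fivefold of index three with the same integral cohomology groups as $\C P^5$. If $L$ denotes the ample generator of the second cohomology, then the cohomology groups in degrees $4$, $6$, $8$ and $10$ are generated by
\begin{equation}\label{eq:ring}
\frac13L^2\ ,\qquad \frac16L^3\ ,\qquad \frac1{18}L^4\ ,\qquad \frac1{18}L^5\ ,
\end{equation}
and the Pontryagin classes are $p_1(Z)=\frac13L^2$ and $p_2(Z)=\frac19L^4$; see~\cite[Section~2]{KT}.

A compact K\"ahler manifold $X$ with this cohomology ring is projective and has infinite cyclic Picard group. We again write $L$ for the ample generator, and for its first Chern class.

\subsection{Rigidity within the homotopy type}

By the work of Hirzebruch--Kodaira~\cite{HK} and Yau~\cite{Yau}, a K\"ahler manifold homeomorphic to $\C P^n$ is standard. The same holds for odd-dimensional quadrics, by Brieskorn~\cite{Brieskorn}, and for $Z$, by Kotschick and Thung~\cite[Theorem~1]{KT}. All these proofs find the first Chern class from the Pontryagin classes.

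Pontryagin classes are not homotopy invariant. Indeed, surgery theory produces infinitely many smooth manifolds homotopy equivalent to $Z$ which are distinguished by them. For projective spaces of small dimension one can nevertheless prove rigidity, as was done by Fujita~\cite{Fujita} in the Fano case, and by Libgober--Wood~\cite{LW} in the K\"ahler case; see also~\cite{Debarre}. We obtain the following result of this kind for $Z$.

\begin{thm}\label{t:main}
Let $X$ be a compact K\"ahler manifold homotopy equivalent to $Z$. Then either $X$ is biholomorphic to $Z$, or
$$
c_1(X)=-5L\qquad\text{and}\qquad \langle p_2(X)L,[X]\rangle\geq 8642\ .
$$
\end{thm}

\begin{cor}\label{c:main}
A compact K\"ahler manifold $X$ homotopy equivalent to $Z$ is biholomorphic to $Z$ as soon as one of the following holds:
\begin{enumerate}
\item $X$ is not of general type; for example, $X$ is Fano,
\item $c_1(X)$ is not divisible by $5$, or
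\item $\langle p_2(X)L,[X]\rangle<8642$.
\end{enumerate}
\end{cor}

For a manifold homeomorphic to $Z$ the number in (3) equals $2$, so the Corollary contains the theorem of Kotschick and Thung. We do not know whether the second alternative in Theorem~\ref{t:main} occurs.

\subsection{Restrictions from the cohomology ring}

Most of the argument uses the cohomology ring only.

\begin{thm}\label{t:ring}
Let $X$ be a compact K\"ahler manifold with the integral cohomology ring of $Z$, and write $c_1(X)=dL$ and $p_1(X)=p\cdot\frac13L^2$. If $X$ is not biholomorphic to $Z$, then $(d,p)$ appears in Table~\ref{tab:cases}.
\end{thm}

\begin{table}[ht!]\centering
\begin{tabular}{rl}\toprule
$d$ & $p$\\ \midrule
$1$ & $-31$ or $-39$\\
$-1$ & $-15$\\
$-3$ & $p\equiv -7 \pmod{24}$\\
$-5$ & $p\equiv 1\pmod 8$ and $p\leq 9$\\ \bottomrule\\
\end{tabular}
\caption{Possible exceptions to rigidity for the cohomology ring.}\label{tab:cases}
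\end{table}

The homotopy type determines $p$ modulo $3$, and this removes the first three rows.

In contrast with the case of $\C P^5$, the congruences that we get from the Riemann--Roch theorem leave infinitely many possibilities for $p$ when $d=\pm1$. The main point of the paper is to deal with these geometrically. The small Hodge numbers of $X$ force a twist of the tangent bundle to have many sections, and we compare this with an upper bound coming from the Picard group. What survives in the Fano case has a large anticanonical system, which we analyse directly.

\subsection{Outline}
Section~\ref{s:RR} contains the Riemann--Roch calculations. In Section~\ref{s:fields} we estimate spaces of twisted vector fields, and in Section~\ref{s:anti} we study the anticanonical map. The theorems are proved in Section~\ref{s:proofs}, and Section~\ref{s:rest} describes the case left open.

\section{Riemann--Roch calculations}\label{s:RR}

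From now on $X$ is a compact K\"ahler manifold with the integral cohomology ring of $Z$, and $T$ is its holomorphic tangent bundle. We write $\F(k)=\F\otimes L^k$, $R_k=H^0(X,L^k)$ and $r_k=\dim R_k$, and we identify classes of top degree with integers. By~\eqref{eq:ring}, we have $L^5=18$, and the $L$-degrees of surfaces, threefolds and divisors in $X$ are divisible by $3$, $6$ and $18$ respectively. Define integers $d$, $a$, $b$, $p$, $q$ by
$$
c_1=dL\ ,\quad c_2=\frac a3L^2\ ,\quad c_3=\frac b6L^3\ ,\quad p_1=\frac p3L^2\ ,\quad p_2=\frac q{18}L^4\ .
$$
Then $p=3d^2-2a$ and $q=p_2L$.

We begin as in~\cite{LW,KT}. The Hodge numbers of $X$ are those of $\C P^5$. They determine $c_1c_4$ by~\cite{LW}, so $c_1c_4=90$. The equation
$$
1440=1440\,\chi(\OO_X)=-c_1^3c_2+c_1^2c_3+3c_1c_2^2-c_1c_4
$$
becomes
\begin{equation}\label{eq:todd}
d\,(2a^2-2d^2a+db)=510\ .
\end{equation}
For even $d$ the left-hand side is divisible by $4$. So $d$ is odd, and as it divides both $90$ and $510$, it divides $15$.

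The Hirzebruch--Riemann--Roch theorem gives $\chi(L^k)=P(k+\frac d2)$ with the odd polynomial
$$
P(t)=\langle e^{tL}\hat A(X),[X]\rangle=\frac3{20}t^5-\frac p{24}t^3+\frac{7p^2-2q}{2880}\,t\ .
$$
As $d$ is odd, $\beta=P(\frac12)$ and $\alpha=P(\frac32)-3\beta$ are integers. In terms of these,
\begin{equation}\label{eq:pq}
p=9-8\alpha\ ,\qquad q=224\alpha^2-384\alpha+162-2880\beta\ ,
\end{equation}
and
$$
P(t)=\frac3{20}\,t\Big(t^2-\frac14\Big)\Big(t^2-\frac94\Big)+\frac\alpha3\,t\Big(t^2-\frac14\Big)+2\beta t\ .
$$
The values we need are in Table~\ref{tab:P}. For $Z$ itself, $\alpha=1$ and $\beta=0$.

\begin{table}[ht!]\centering
\begin{tabular}{cl}\toprule
$t$ & $P(t)$\\ \midrule
$1/2$ & $\beta$\\
$3/2$ & $\alpha+3\beta$\\
$5/2$ & $9+5\alpha+5\beta$\\
$7/2$ & $63+14\alpha+7\beta$\\
$9/2$ & $243+30\alpha+9\beta$\\
$15/2$ & $3402+140\alpha+15\beta$\\ \bottomrule\\
\end{tabular}
\caption{Values of the polynomial $P$.}\label{tab:P}
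\end{table}

\begin{lem}\label{l:d}
We have $d\in\{\pm1,\pm3,-5\}$. If $d=-3$, then $\alpha\equiv2\pmod3$. If $d=-5$, then $\alpha\geq0$ and $q=224\alpha^2+2496\alpha+5922$.
\end{lem}
\begin{proof}
We use $P(\frac d2)=\chi(\OO_X)=1$. Modulo $5$ this rules out $d=5$ and $d=\pm15$. For $d=-3$ it says $\alpha+3\beta=-1$. For $d=-5$ it says $\beta=-2-\alpha$, which gives the value of $q$. In this last case $K_X$ is ample and $a=33+4\alpha$. Yau's inequality $(12c_2-5c_1^2)L^3\geq0$ from~\cite{Yau} reads $4a\geq125$, and so $\alpha\geq0$.
\end{proof}

\begin{lem}\label{l:lower}
If $d=1$, then
$$
r_1=\alpha+3\ ,\qquad r_2=5\alpha+14\ ,\qquad h^0(T)\geq 242+25\alpha-16\alpha^2\ .
$$
If $d=-1$, then
$$
r_1=0\ ,\quad r_2=\alpha-3\ ,\quad r_3=5\alpha+4\ ,\quad r_4=14\alpha+56\ ,\quad r_5=30\alpha+234\ ,
$$
and $h^0(T(2))\geq32\alpha^2-56\alpha+543$.
\end{lem}
\begin{proof}
In both cases $\beta=d$ and $a=4\alpha-3$. The values of $r_k$ follow from Table~\ref{tab:P} and Kodaira vanishing, except that $r_1=h^{5,0}=0$ for $d=-1$.

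The components of the Chern character of $T$ in degrees up to four are
$$
5\ ,\quad c_1\ ,\quad \frac12p_1\ ,\quad \frac16(c_1^3-3c_1c_2+3c_3)\ ,\quad \frac1{24}(p_1^2-2p_2)\ .
$$
Hence, up to an additive constant, $\langle e^{tL}\hat A(X)\,ch(T),[X]\rangle$ equals
$$
G(t)=5P(t)+\frac{3d}4t^4+\frac p2t^3+\Big(\frac34(2d^3-2da+b)-\frac{dp}8\Big)t^2+\frac{p^2-2q}{24}\,t\ .
$$
The constant is fixed by $T(-d)=\Omega^4_X$ and $\chi(\Omega_X^4)=1$, so that
$$
\chi(T(k))=1+G\Big(k+\frac d2\Big)-G\Big(-\frac d2\Big)\ .
$$
For $d=1$, using~\eqref{eq:pq}, we find
$$
\chi(T)=11+\frac p8+\frac{p^2-2q}{24}=242+25\alpha-16\alpha^2\ .
$$
For $d=-1$, equation~\eqref{eq:todd} gives $b=2a^2-2a+510$, and we find
$$
\chi(T(2))=1+5(\alpha-2)-\frac{15}4+\frac{15p}8+762+3a^2+\frac{p^2-2q}{24}=32\alpha^2-56\alpha+543\ .
$$
In both cases the bundle in question is $\Omega^4_X(1)$. Its cohomology in degrees $\geq2$ vanishes by the Akizuki--Nakano theorem, and therefore $h^0\geq\chi$.
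\end{proof}

\section{Twisted vector fields}\label{s:fields}

Our upper bounds rest on a standard filtration argument.

\begin{lem}\label{l:upper}
Let $\F$ be a globally generated torsion-free sheaf of rank $\rho\geq1$ on $X$, with $c_1(\F)=jL$. Then $j\geq0$ and $h^0(\F)\leq r_j+\rho-1$.
\end{lem}
\begin{proof}
Choose $\rho$ generically independent sections, and let $\F_i\subset\F$ be the saturation of the subsheaf generated by the first $i$ of them. Then $\F_i/\F_{i-1}$ is torsion-free of rank one and has a non-zero section. It embeds in its double dual $L^{k_i}$, so $r_{k_i}>0$ and $k_i\geq0$. We have $\sum k_i=j$ and $h^0(\F)\leq\sum r_{k_i}$.

If $r_k$ and $r_l$ are positive, then $r_k+r_l\leq r_{k+l}+1$, because addition of divisors $|L^k|\times|L^l|\to|L^{k+l}|$ has finite fibers. Applying this $\rho-1$ times proves the claim.
\end{proof}

\begin{prop}\label{p:small}
If $d=1$, then $\alpha\geq5$.
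\end{prop}
\begin{proof}
Suppose that the global vector fields generate a subsheaf of $T$ of rank $\rho\geq1$ with first Chern class $jL$. Its determinant gives a non-zero section of $\Lambda^\rho T(-j)=\Omega_X^{5-\rho}(1-j)$, so $j\leq1$ by Akizuki--Nakano vanishing. Lemma~\ref{l:upper} yields $h^0(T)\leq r_1+5=\alpha+8$, and this is also true if there are no vector fields. By Lemma~\ref{l:lower} we conclude $16\alpha^2-24\alpha\geq234$. Since $\alpha=r_1-3\geq-3$, this forces $\alpha\geq5$.
\end{proof}

When $d=-1$, Lemma~\ref{l:upper} applied to $T(2)$ directly is too weak. We first cut down to the vector fields tangent to a pencil.

\begin{prop}\label{p:minus}
If $d=-1$, then $\alpha=3$.
\end{prop}
\begin{proof}
We know $\alpha=r_2+3\geq3$. Assume $\alpha\geq4$, and pick a non-zero $f\in R_2$. Because $2r_2+1<r_3$, there is a $g\in R_3$ such that
\begin{equation}\label{eq:g}
g^2\neq\lambda f^3+h^2h'\qquad\text{for all }\lambda\in\C\text{ and }h,h'\in R_2\ .
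\end{equation}
As $R_1=0$, the divisors of $f$ and of $g$ are reduced and irreducible. The expression
$$
\theta=3g\,df-2f\,dg\ ,
$$
computed in any local trivialization of $L$, defines a global section of $\Omega^1_X(5)$.

We claim that $\theta$ does not vanish along a divisor. It is non-zero at general points of $\{f=0\}$ and of $\{g=0\}$. If it vanishes along another prime divisor $\{h=0\}$, then so does $d(g^2/f^3)$. Thus $g^2/f^3$ has a constant value $\lambda\neq0$ on this divisor, and $h^2$ divides the non-zero section $g^2-\lambda f^3\in R_6$. Hence $h\in R_2$ or $h\in R_3$. The first case contradicts~\eqref{eq:g}. In the second, $f^3$ is a linear combination of $g^2$ and $h^2$, and so a product of two elements of $R_3$. This is impossible, as all factors of $f^3$ have even degree. The claim follows. Consequently the kernel of $\theta\colon T(2)\to L^7$ is a sheaf of rank four with first Chern class $9L-7L=2L$.

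Now consider the induced linear map $\theta\colon H^0(T(2))\to R_7$. To bound its image, we use the Atiyah sequence
$$
0\lra\OO_X\lra\mathcal{E}\lra T\lra0
$$
of $L$, where $\mathcal{E}$ acts by derivations on $\bigoplus L^k$. Kodaira vanishing gives $H^1(X,L^2)=0$, so every $v\in H^0(T(2))$ lifts to a derivation $\tilde v$ of $\bigoplus R_k$ which raises degrees by two. Then
$$
\theta(v)=3g\,\tilde v(f)-2f\,\tilde v(g)\in gR_4+fR_5\ .
$$
So the image has dimension at most $r_4+r_5$.

Let $U\subset H^0(T(2))$ be the kernel. If it is non-zero, it generates a subsheaf of rank $\rho\leq4$ and first Chern class $jL$, say. If $\rho=4$, then $j\leq2$ by the claim above. Since $X$ is K\"ahler--Einstein~\cite{Yau}, its tangent bundle is semistable~\cite[Chapter~V]{Kobayashi}, so in any case $j\leq\frac95\rho$. For $\rho\leq3$ this means $j\leq5$. In both situations Lemma~\ref{l:upper} and the values of the $r_j$ show that $\dim U\leq r_5+2$.

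Altogether we have
$$
32\alpha^2-56\alpha+543\leq h^0(T(2))\leq r_4+2r_5+2=74\alpha+526\ ,
$$
that is, $32\alpha^2-130\alpha+17\leq0$. This is false for every $\alpha\geq4$.
\end{proof}

\section{The anticanonical map}\label{s:anti}

In this section we complement Proposition~\ref{p:small} by a bound in the other direction.

\begin{prop}\label{p:large}
If $d=1$, then $\alpha\leq6$.
\end{prop}

Throughout the section we assume that $d=1$ and $\alpha\geq7$, so that $-K_X=L$ and $r_1\geq10$. As in the classical theory of Fano threefolds, we distinguish cases according to the dimension of the anticanonical image and the degree of the map.

\subsection{The base locus}

Let $Y\subset\PP(R_1^*)$ be the closure of the image of the rational map given by $|L|$. We denote its dimension, codimension and degree by $n$, $c$ and $\delta$. Since $Y$ is non-degenerate,
$$
\delta\geq c+1\ ,\qquad c\geq9-n\geq4\ .
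$$
Every member of $|L|$ is a prime divisor. Hence there is no non-trivial relation $s_1s_2=s_3s_4$ between elements of $R_1$. In other words,
\begin{equation}\label{eq:rank}
Y\text{ lies on no quadric of rank at most }4\ .
\end{equation}

Let $B$ be the base locus of $|L|$, and let $\mu\colon\tilde X\to X$ be a log resolution of the base ideal which is an isomorphism over $X\setminus B$. Suppressing pullbacks, we write
$$
L=M+\sum e_iE_i\ ,\qquad K_{\tilde X}=-L+\sum k_iE_i\ .
$$
Here the $E_i$ are the exceptional prime divisors, all $e_i\geq1$, and $|M|$ defines a morphism $\varphi\colon\tilde X\to Y$.

The numbers $m_i=L^{5-i}M^i$ satisfy the Khovanskii--Teissier inequalities $m_i^2\geq m_{i-1}m_{i+1}$; see~\cite[Section~1.6]{Laz}. As $m_0=m_1=18$, they are non-increasing. Moreover, $6$ divides $m_2$ and $3$ divides $m_3$. If $F$ is a general fiber of $\varphi$ and $e=L^{5-n}F$, then
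$$
m_n=e\delta\leq18\ .
$$

\begin{lem}\label{l:base}
We have $n\geq4$, $m_2=18$ and $\dim B\leq2$. Moreover, $k_i\geq e_i$ for all $i$.
\end{lem}
\begin{proof}
If $n\leq3$, then $\delta\geq7$ and $e$ is a positive multiple of $3$, contradicting $e\delta\leq18$. So $n\geq4$, and $m_4\geq m_n\geq5$. If $m_2\leq12$, then all ratios $m_{i+1}/m_i$ with $i\geq 1$ are at most $\frac23$. This gives $m_3\leq8$, hence $m_3\leq6$, and then $m_4\leq4$, a contradiction. Thus $m_2=18$. The moving part of the intersection of two general members of $|L|$ therefore accounts for its whole degree, and so $B$ has no three-dimensional component.

For the last statement we use Kawamata's method~\cite[Sections~2 and~3]{Kawamata}, which gives the following. Suppose that $(X,\Delta)$ is log canonical with a minimal log canonical center $W$, and that $L-(K_X+\Delta)$ is ample. Then $H^0(X,L)\to H^0(W,L)$ is surjective, and the target is non-zero if $\dim W\leq2$.

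Put $\gamma=\min_i(k_i+1)/e_i$, and suppose $\gamma<2$. Let $\Delta=\frac\gamma2(D_1+D_2)$ for general $D_1,D_2\in|L|$. The pair $(X,\Delta)$ is log canonical, it has log canonical centers, and these all lie in $B$. As $L-(K_X+\Delta)\equiv(2-\gamma)L$ is ample, some section of $L$ does not vanish identically on $B$, which is absurd. Hence $k_i\geq2e_i-1\geq e_i$.
\end{proof}

\subsection{Images of small degree}

We now show that $e=1$. The first step is a consequence of~\eqref{eq:rank}.

\begin{lem}\label{l:quadrics}
The space $I_2$ of quadratic forms vanishing on $Y$ has dimension at most $\binom{c+1}2-2$.
\end{lem}
\begin{proof}
Choose general points $y_1,\ldots,y_{c-2}$ of the affine cone over $Y$, with tangent spaces $T_1,\ldots,T_{c-2}$. Each $T_j$ contains $y_j$, and by non-degeneracy the other points are linearly independent modulo $T_j$.

For $Q\in I_2$ the linear form $Q(y_j,\cdot)$ annihilates $T_j$. So, once $y_1,\ldots,y_{j-1}$ lie in the kernel of $Q$, asking the same of $y_j$ imposes at most $c-j+1$ conditions. These numbers add up to $\binom{c+1}2-3$. If the Lemma fails, there is thus a two-dimensional space of forms $Q\in I_2$ whose kernels contain $S=\langle y_1,\ldots,y_{c-2}\rangle$.

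Differentiating $Q=0$ twice along arcs in the cone through $y_j$, we see that these forms vanish on $T_j$. Hence they vanish on $\Lambda_1=T_1+S$ and on $\Lambda_2=T_2+S$, both of codimension three. We have $\Lambda_1\neq\Lambda_2$. Otherwise the projection $Y\dashrightarrow\C P^3$ from $T_1+\langle y_3,\ldots,y_{c-2}\rangle$ would have zero derivative at the general point $y_2$, although its image is non-degenerate.

Let $z_1,\ldots,z_t$, with $t\leq2$, be a basis of the linear forms vanishing on $\Lambda_1+\Lambda_2$. Extend it by forms $x_i$ to a basis of equations for $\Lambda_1$, and by forms $x_i'$ to one for $\Lambda_2$. Then each of our forms can be written as
$$
Q=\sum_{i=1}^tz_i\ell_i+\sum_{i,j=1}^{3-t}b_{ij}x_ix_j'\ ,
$$
with linear forms $\ell_i$ and a matrix $(b_{ij})$ depending linearly on $Q$. For some $Q\neq0$ this matrix is singular. Such a $Q$ has rank at most $2t+2(2-t)=4$, contradicting~\eqref{eq:rank}.
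\end{proof}

\begin{lem}\label{l:pencil}
Suppose $\delta\leq2c+1$, and put $g=\delta-c-1$. Then $g\geq2$. Moreover, there are a resolution $\tilde Y\to Y$ and a non-zero base point free divisor $A$ on $\tilde Y$ such that $AH^{n-1}\leq2g-2$, where $H$ is the hyperplane class.
\end{lem}
\begin{proof}
Take any resolution $\tilde Y$. It is dominated by $X$, so $H^1(\OO_{\tilde Y})=0$ and $H^0(\tilde Y,H)=R_1$. Let $\tilde Y=Y_n\supset\ldots\supset Y_1=C$ be cut out by general members of $|H|$. These manifolds are connected, and Kawamata--Viehweg vanishing gives $H^1(\OO_{Y_i})=0$ for $i\geq2$. Therefore $h^0(Y_i,H)=c+i+1$ for all $i\geq1$.

As $\delta<2(c+1)$, Clifford's theorem shows that $H$ is non-special on $C$. Thus $C$ has genus $g$, and $h^0(C,2H)=2c+3+g$. Comparing
$$
h^0(\tilde Y,2H)\leq h^0(C,2H)+\sum_{i=2}^n(c+i+1)
$$
with $\dim S^2R_1=\binom{c+3}2+\sum_{i=2}^n(c+i+1)$, we get $\dim I_2\geq\binom{c+1}2-g$. Now Lemma~\ref{l:quadrics} implies $g\geq2$.

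The groups $H^1(Y_i,K_{Y_i}+(i-2)H)$ vanish, by Kawamata--Viehweg for $i\geq3$, and by Serre duality for $i=2$. Hence $H^0(K_{\tilde Y}+(n-1)H)$ surjects onto $H^0(K_C)$. The system $|K_{\tilde Y}+(n-1)H|$, whose members have $H$-degree $2g-2$, therefore contains a pencil. We blow up to resolve this pencil, and let $A$ be its moving part.
\end{proof}

\begin{lem}\label{l:e}
We have $e=1$.
\end{lem}
\begin{proof}
If $e\geq2$, then $\delta\leq9\leq2c+1$, and Lemma~\ref{l:pencil} gives $\delta\geq c+3\geq7$. So $e=2$ and $m_n\in\{14,16,18\}$. From $m_3^2\geq18m_4\geq252$ and divisibility by $3$ we obtain $m_3=18$.

For this proof only, blow up $\tilde X$ further so that it maps to $\tilde Y$. This does not change the $m_i$. Set $u_i=AL^{4-i}M^i$. Since $g\leq\delta-5$, we have
\begin{equation}\label{eq:u}
u_{n-1}=2AH^{n-1}\leq4g-4\leq2m_n-24\ .
\end{equation}
On the other hand $u_0\geq18$, because $A$ moves and so has non-zero image in $X$.

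For $0\leq i\leq3$ consider the bilinear form $\xi\cdot\eta\cdot L^{3-i}M^i$ on real divisor classes. By the Hodge index theorem it has only one positive direction. Put
$$
t_i=\frac{m_{i+2}}{m_{i+1}+\sqrt{m_{i+1}^2-m_im_{i+2}}}\ .
$$
Then $M-t_iL$ has square zero and pairs non-negatively with $L$. It therefore pairs non-negatively with the nef class $A$, which means $u_{i+1}\geq t_iu_i$.

In terms of the increasing function $\tau(s)=1-\sqrt{1-s/18}$, we have $t_0=t_1=1$, $t_2=\tau(m_4)$ and $t_3\geq\tau(m_5)$. Thus
$$
u_3\geq18\,\tau(m_4)\ ,\qquad u_4\geq18\,\tau(m_4)\,\tau(m_5)\ .
$$
Note that $\tau(14)>\frac12$, $\tau(16)=\frac23$ and $\tau(18)=1$. If $m_n=14$, we get $u_{n-1}>4$. If $m_n=18$, we get $u_{n-1}\geq18$. If $m_n=16$, we get $u_{n-1}>8$, where for $n=5$ we use that $m_4^2\geq18\cdot16$ forces $m_4>16$. Each of these contradicts~\eqref{eq:u}.
\end{proof}

\subsection{The case $e=1$}

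We can now finish the argument.

\begin{proof}[Proof of Proposition~\ref{p:large}]
By Lemmas~\ref{l:base} and~\ref{l:e} we have $e=1$ and $n\in\{4,5\}$.

First assume $n=4$. Then $F$ is a smooth connected curve with $LF=1$ and $MF=0$. So it meets exactly one exceptional divisor, say $E_1$, we have $e_1=E_1F=1$, and $E_1$ dominates $Y$. Let $W=\mu(E_1)$.

Choose local coordinates at a general point $z\in E_1$, one of which, called $t$, defines $E_1$, and put $w=\mu(z)$. The point $\varphi(z)\in\PP(R_1^*)$ is represented by the functional
$$
s\longmapsto\frac{\mu^*s}{t}(z)=ds_w\big(d\mu_z(\partial_t)\big)\ .
$$
In particular $d\mu_z(\partial_t)$ is not tangent to $W$, and $E_1\to Y$ factors rationally through the projectivized normal bundle of the smooth part of $W$, by a map that is linear on the fibers. As $\dim Y=4$, the divisor $E_1$ dominates this bundle. Hence it agrees generically with the exceptional divisor of the blowup of $W$, and $k_1=4-\dim W$. The degree
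$$
\deg K_F=K_{\tilde X}F=3-\dim W
$$
is even, and $\dim W\leq2$, so $W$ is a curve. It follows that $Y$ is swept out by three-dimensional linear spaces. The preimage of a general one contains a divisor in $X$, and this divisor lies in a pencil of members of $|L|$. This is impossible, since all members are prime.

Now assume $n=5$, so that $\varphi$ is birational. Four general members of $|M|$ intersect in a smooth connected curve $C$. By Lemma~\ref{l:base} the class $K_{\tilde X}+M=\sum(k_i-e_i)E_i$ is effective, and so
$$
2g(C)-2=(K_{\tilde X}+4M)M^4\geq3\delta\ .
$$
The curve $C$ maps birationally onto a non-degenerate curve of degree $\delta$ in $\C P^{c+1}$. Castelnuovo's bound~\cite[Chapter~III, \S2]{ACGH} gives
$$
1+\frac{3\delta}2\leq g(C)\leq\sum_{j\geq1}\max(0,\delta-1-jc)\ .
$$
For $c=4$, the right-hand side minus the left-hand side is a convex function of $\delta$ which is negative at $0$ and zero at $18$. For $c>4$ it is negative on all of $[0,18]$. Therefore $c=4$ and $\delta=18$, and Castelnuovo's bound is attained. By the description of extremal curves in {\it loc.~cit.}, the image of $C$ lies on an irreducible surface $S\subset\C P^5$ of degree $4$. The quadrics containing $S$ form a six-dimensional space and cut out $S$. By B\'ezout's theorem they are all the quadrics containing the curve.

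In this situation $r_1=10$, so $\alpha=7$ and $r_2=49$. Thus $\dim I_2\geq55-49=6$. Restriction of $I_2$ to a general linear section is injective, so the zero locus of $I_2$ in $\C P^9$ meets our general $\C P^5$ exactly in $S$. It follows that $Y$ lies on an irreducible sixfold of degree $4$. This is a variety of minimal degree, hence a rational normal scroll or a cone over the Veronese surface, and it is defined by the $2\times2$ minors of a matrix of linear forms~\cite{EH}. This contradicts~\eqref{eq:rank}.
\end{proof}

\section{The rigidity theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:ring}]
If $d=3$, then $X$ is a Fano fivefold with $b_2=1$, index three and genus $\frac12L^5+1=10$. By the classification of Mukai~\cite{Mukai}, completed by Mella~\cite{Mella}, the only such manifold is $Z$. This step is the same as in~\cite{KT}.

Otherwise $d\in\{1,-1,-3,-5\}$ by Lemma~\ref{l:d}. For $d=1$ we have $\alpha\in\{5,6\}$ by Propositions~\ref{p:small} and~\ref{p:large}. For $d=-1$ we have $\alpha=3$ by Proposition~\ref{p:minus}. The other two cases are covered by Lemma~\ref{l:d}. Substituting into $p=9-8\alpha$ gives Table~\ref{tab:cases}.
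\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Wu's theorem~\cite[\S19]{MS}, the reduction of $p_1$ modulo $3$ is a homotopy invariant of closed orientable manifolds. A homotopy equivalence between $X$ and $Z$ preserves $L$ up to sign, and so it preserves $\frac13L^2$. Hence $p\equiv1\pmod3$, which excludes the first three rows of Table~\ref{tab:cases}.

Thus, if $X$ is not biholomorphic to $Z$, then $d=-5$. As $\alpha\geq0$ and $\alpha\equiv p\equiv1\pmod3$, we have $\alpha\geq1$. Lemma~\ref{l:d} now gives $q\geq224+2496+5922=8642$.
\end{proof}

Each condition in Corollary~\ref{c:main} contradicts the second alternative of Theorem~\ref{t:main}, so the Corollary follows as well.

\section{The remaining case}\label{s:rest}

To obtain unconditional rigidity in the homotopy type of $Z$, one would have to exclude $K_X=5L$. The first numerical possibility is $\alpha=1$, with total Chern class
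$$
1-5L+\frac{37}3L^2+33L^3-L^4+\frac13L^5\ .
$$
It satisfies all the constraints of Section~\ref{s:RR}, and has the same first Pontryagin class as $Z$.

The method of Proposition~\ref{p:minus} does not decide this case. The lower bound it provides is $h^0(T(6))\geq598$. But the first power of $L$ known to have sections is $L^6$, and twisted vector fields map $R_6$ to $R_{12}$, which has dimension $11514$.

We have also kept the K\"ahler assumption throughout. The question raised in~\cite{KT}, whether $Z$ carries a non-K\"ahler complex structure, is not addressed by our arguments.

\end{document}
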